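# Components of crystalline loci over arbitrary $p$-adic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartlett proved that certain mod $p$ crystalline loci with irregular Hodge–Tate weights are irreducible, assuming that the base field is unramified and excluding a boundary case. We remove the first assumption and count the components exactly in the boundary case. We also prove irreducibility and generic reducedness for lifts of lowest alcove Serre weights in dimension at least three, over every ramified field.

## 1. Introduction

Let $p$ be any prime. Let $K/\mathbb Q_p$ be any finite extension, with residue field $k$, ramification index $e$, residue degree $f$ and maximal unramified subfield $K_0$. Write $\tau_j=\tau_0\circ\varphi^j$, for $j\in\mathbb Z/f$, for the embeddings of $K_0$ in $\overline{\mathbb Q}_p$.

A Hodge type $\mu$ assigns a multiset $\mu_\kappa$ of $d$ integers to each embedding $\kappa$ of $K$. The *width* of $\mu_\kappa$ is $\max\mu_\kappa-\min\mu_\kappa$. Let $\mathcal X^\mu$ be the **special fibre** of the Emerton–Gee stack of crystalline representations of $G_K$ of type $\mu$. Irreducibility and components are always meant geometrically.

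Number the embeddings above $\tau_j$ in some order. Let $\mu_{j,1},\dots,\mu_{j,e}$ be the corresponding multisets, with widths $h_{j,1},\dots,h_{j,e}$. Call $j$ *active* if some $h_{j,i}>0$; if there is no such $j$, declare $0$ active. For active $j$, let $n_j\ge1$ be least such that $j+n_j$ is active, and put $q_j=p^{n_j}$.

**Definition.** The type $\mu$ is:

- *restricted* if, for some numbering, $h_{j,1}\le q_j$ and $h_{j,2},\dots,h_{j,e}\le1$ for all active $j$;
- *critical* if, for some numbering, $(h_{j,1},\dots,h_{j,e})=(p,1,\dots,1)$ for all $j$;
- *Steinberg* if it is critical and every $\mu_\kappa$ takes exactly two values.

For Steinberg $\mu$, let $r_\mu$ be the least multiplicity of a value in any $\mu_\kappa$.

**Theorem A.** *Let $\mu$ be restricted. If $\mu$ is not Steinberg, then $\mathcal X^\mu$ is irreducible. If $\mu$ is Steinberg, then $\mathcal X^\mu$ has exactly $1+r_\mu$ irreducible components.*

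**Theorem B.** *Let $e\ge2$ and $d\ge3$. Suppose that, for every $j$, the multiset $\mu_{j,1}$ consists of distinct integers and has width at most $p$, and each of $\mu_{j,2},\dots,\mu_{j,e}$ consists of $d$ consecutive integers. Then $\mathcal X^\mu$ is irreducible and generically reduced.*

The types in Theorem B are the lifts of Serre weights in the closure of the lowest alcove. For $e=1$ or $d=2$ such types are restricted, so Theorem A counts their components.

### Previous results and what is new

- Bartlett [Ba2, Theorem 1.1] proves Theorem A when $e=1$ and $\mu$ is not critical.
- For $d=2$ and $p>2$, the regular case of Theorem A follows from work of Caraiani–Emerton–Gee–Savitt; see [EG, Theorem 8.6.2]. For $d=2$, $e=1$ and widths at most $p$, see also [B+] and [Inc].
- When all widths are at most $1$, irreducibility follows from the local models of [Ki2].
- The types in Theorem B are treated in [Ba1] when $\sum_i h_{j,i}\le p$, which forces $e(d-1)\le p$.
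- Bartlett–Le Hung–Levin [BLL, Theorem 1.5 and its proof] treat unbounded ramification for $d=3$, all weights $\{0,1,2\}$, $p\ge5$ and $3\mid e$.

Theorem A extends Bartlett's theorem to every $K$, with no loss in the bound $q_j$. Its critical case is new even over $\mathbb Q_p$. There, weights $\{0,a,p\}$ with $0<a<p$ give an irreducible locus, while weights $0$ and $p$ with multiplicities $a,a'$ give $1+\min(a,a')$ components. Theorem B removes the bound on ramification in every dimension.

The papers [Ba2] and [BLL] also control the singularities of certain resolutions, which I do not address. The recent preprint [G] concerns Breuil–Mézard identities for reductive groups; I have not been able to compare its hypotheses with those of Theorem B.

### Method

Both proofs bound the number of components by counting points over finite fields. Section 3 adapts the integrality method of [GLS] and [Ba2], replacing their estimates by a prismatic argument modelled on Berthelot's Frobenius descent. The lattice chains are those of Pappas–Rapoport splitting models, as used in [BLL]. The operator $\Theta$ of §4 is a form of the mod $p$ Sen operator, analogous to the leading term of the truncated monodromy of [BLL].

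## 2. Conventions and quoted results

The cyclotomic character has weight $-1$ and reduction $\omega$. After twisting by a crystalline character, we assume $\min\mu_\kappa=0$ for all $\kappa$. We view $\mu_\kappa$ as a diagonal matrix with trace $|\mu_\kappa|$. Let $D$ be the sum over $\kappa$ of the dimensions of the flag varieties of type $\mu_\kappa$.

Let $\mathcal O$ be the ring of integers of a sufficiently large finite $L/\mathbb Q_p$, with uniformiser $\varpi$ and residue field $\mathbb F$. Put $Q=|\mathbb F|$. In asymptotic statements, $\mathbb F$ runs over the extensions of a fixed, sufficiently large finite field. A module over $W(k)\otimes\mathcal O$ is the sum of its $\tau_j$-parts, and Frobenius maps part $j+1$ to part $j$.

Fix a uniformiser $\pi$ of $K$ with Eisenstein polynomial $E$. In the ring of integers $\mathcal O^\flat$ of $\mathbb C_p^\flat$, fix $u=(\pi^{1/p^n})$, $\epsilon=(\zeta_{p^n})$ and compatible rational powers of $u$. Write $\sigma(u)=\epsilon^{\xi(\sigma)}u$, and let $G_\infty\subset G_K$ be the stabiliser of $u$. Normalise the valuation by $v(u)=1$ and put
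$$w=v(\epsilon-1)=\frac{ep}{p-1},\qquad b=1+\frac e{p-1}.$$
Thus $w-b=e-1$ and $pb=p+w$.

Let $V$ be a representation of $G_K$ over $\mathbb F$. On $\mathbb C_p^\flat\otimes_{\mathbb F_p}V$, and on matrices, $v$ means the least valuation of a coordinate. Put $M(V)=(k((u))^{\rm sep}\otimes V)^{G_\infty}$. For a lattice $\mathfrak M\subset M(V)$ over $(k\otimes\mathbb F)[[u]]$, let $\mathfrak M^\flat$ be its $\mathcal O^\flat$-span, and let $\varphi^*\mathfrak M$ be the lattice spanned by $\varphi(\mathfrak M)$.

Call $\mathfrak M$ *admissible* if $(\sigma-1)\mathfrak M\subset u^b\mathfrak M^\flat$ for all $\sigma\in G_K$. Equivalently, the matrices $U_\sigma$ of the action on a basis satisfy $v(U_\sigma-1)\ge b$. The equivalence holds because $v(\sigma g-g)\ge1+w$ for $g\in\mathbb F[[u]]$.

We use the following known results.

**(E1)** [EG, §4.8] The stack $\mathcal X^\mu$ is algebraic of finite type, has affine stabilisers, and is equidimensional of dimension $D$. Its $\mathbb F$-points are the $V$ that have a crystalline lift of type $\mu$ after extension of scalars. The crystalline lifting ring $R_V^\mu$ is reduced and $\mathcal O$-flat of dimension $1+d^2+D$, and $R_V^\mu/\varpi$ is a versal ring at $V$. Sums of characters show that $\mathcal X^\mu\neq\emptyset$.

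**(E2)** [EG, §5.5 and Theorem 6.5.1] If $\mu$ is regular, then $\mathcal X^\mu$ has a dense open substack whose $\overline{\mathbb F}_p$-points have a unique $G_K$-stable full flag.

**(E3)** [PR], [EG, §§2.7, 3.1, 3.7] The functor $M$ extends to a morphism from $\mathcal X^\mu$ to the stack $\mathcal R$ of étale $\varphi$-modules. Over a finite type $\mathbb F$-algebra $A$, the $G_K$-action is defined after base change to $(\mathcal O^\flat\widehat\otimes A)[1/u]$. The stack of Breuil–Kisin modules of bounded height is representable and proper over $\mathcal R$.

**(K)** [Ki1, §1.2]; see also [Ba2, Proposition 6.1]. A crystalline $\mathcal O$-lattice $T$ of type $\mu$ has a Breuil–Kisin module $\widetilde{\mathfrak M}$, free over $\mathfrak S\otimes\mathcal O$, where $\mathfrak S=W(k)[[u]]$. Its reduction $\mathfrak M(T)$ is a lattice in $M(T/\varpi)$. The inclusion $\varphi^*\widetilde{\mathfrak M}\subset\widetilde{\mathfrak M}$ is an equality away from $E$.

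Write $\varphi(\mathbf m)=\mathbf mC$ in a basis $\mathbf m$. There is a unique matrix $Y$ over $(K_0\otimes\mathcal O)[[u]]$ with $Y(0)=1$ and $C\varphi(Y)=YC(0)$. The matrices $\varphi(Y)^{\pm1}$ converge for $|u|<|\pi|^{1/p}$, and $\varphi(\mathbf m)\varphi(Y)$ is a basis of $\mathbf D=D_{\rm cris}(T[1/p])$. For $\kappa$ above $\tau_j$, the completion of $\widetilde{\mathfrak M}_j[1/p]$ at $t=u-\kappa(\pi)$ is $\sum_it^{-i}L[[t]]\operatorname{Fil}^i\mathbf D_\kappa$.

**(P)** [BS, Theorem 5.6 and §7] The module $\widetilde{\mathfrak M}$ is the value at $(\mathfrak S,E)$ of a prismatic $F$-crystal on $\mathcal O_K$, functorial in $T$. Its value at $W(\mathcal O^\flat)$ carries the Galois action.

**(L)** Let $\mathcal Y$ be a finite type stack with affine stabilisers and with $N$ components of top dimension. Its *mass* satisfies
$$\#\mathcal Y(\mathbb F):=\sum_y|\operatorname{Aut}y|^{-1}=(N+o(1))Q^{\dim\mathcal Y}.$$
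This is Lang–Weil, applied to a stratification by quotients by general linear groups [Kr, Proposition 3.5.9].

## 3. The shape of Frobenius

**Lemma 3.1.** *In (K), let $n\ge1$, $q=p^n$ and $Y_n=\varphi^n(Y)$. For $0<i<q$, the coefficient of $(u-\pi)^i$ in $Y_n(u)Y_n(\pi)^{-1}$ has entries in $\pi\mathcal O_K\otimes\mathcal O$.*

*Proof.* Let $S\subset K_0[[u]]$ be the $p$-adic completion of $W(k)[u,u^{ei}/i!:i\ge1]$. Then $\varphi^n(E)\in pS^\times$. Every $s\in S$ converges at $\pi$, and $s(\pi)-s(0)\in\pi\mathcal O_K$.

Put $B=S[x]/(x-u)^q$, with $\varphi(x)=x^p$. Then $(B,(p))$ is a bounded prism. Define $\iota_1,\iota_2:\mathfrak S\to B$ to be $\varphi^n$ on $W(k)$, with $\iota_1(u)=u^q$ and $\iota_2(u)=x^q$.

These maps agree modulo $p$, because $x^q-u^q\equiv(x-u)^q$. They also agree modulo the nilpotent element $x-u$. Hence both send $E$ into $pB^\times$, and both induce the same map $\mathcal O_K\to B/p$. They are therefore morphisms to one object of the prismatic site.

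By (P), $\iota_1^*\mathbf m=(\iota_2^*\mathbf m)Z$ for some $Z\in\mathrm{GL}_d(B\otimes\mathcal O)$ with
$$Z\,\iota_1(C)=\iota_2(C)\,\varphi(Z),\qquad Z\equiv1\pmod{x-u}.$$
Over $(K_0\otimes\mathcal O)[[u,x]]/(x-u)^q$, put $Z'=Y_n(x)^{-1}ZY_n(u)$. Then $Z'=C'\varphi(Z')C'^{-1}$, where $C'=\varphi^n(C(0))$. Also $Z'\equiv1$ modulo $(u,x)$. Iterating gives $Z'=1$.

Thus $Y_n(x)Y_n(u)^{-1}\equiv\sum_{i<q}Z_i(u)(x-u)^i$ modulo $(x-u)^q$, with each $Z_i$ defined over $S\otimes\mathcal O$. Since $Y_n(x)\equiv1\pmod{x^q}$, we have $Z_i(0)=0$ for $0<i<q$. Now evaluate at $u=\pi$. ∎

**Proposition 3.2.** *Let $\mathfrak M=\mathfrak M(T)$. For inactive $j$ we have $\varphi^*\mathfrak M_{j+1}=\mathfrak M_j$. For active $j$ with $h_{j,1}\le q_j$, there is a chain of lattices*
$$\varphi^*\mathfrak M_{j+1}=\mathfrak L_0\subset\mathfrak L_1\subset\dots\subset\mathfrak L_e=\mathfrak M_j$$
*with the following properties.*

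1. *The quotient $\mathfrak L_i/\mathfrak L_{i-1}$ has dimension $|\mu_{j,i}|$ and is killed by $u^{h_{j,i}}$.*
2. *For every basis $\mathbf m$ of $\mathfrak M_{j+n_j}$, there is $g\in\mathrm{GL}_d(\mathbb F)$ such that $\varphi^{n_j}(\mathbf m)\,g\,u^{-\mu_{j,1}}$ is a basis of $\mathfrak L_1$.*

*Proof.* Reflexive $\mathcal O[[u]]$-modules are free, and inclusions between them can be checked at primes of height one. So (K) gives the assertion for inactive $j$.

For active $j$, let $\kappa_1,\dots,\kappa_e$ be the embeddings above $\tau_j$. Put $t_i=u-\kappa_i(\pi)$ and
$$\widetilde{\mathfrak L}_i=\widetilde{\mathfrak M}_j\cap(\varphi^*\widetilde{\mathfrak M}_{j+1})[1/(t_1\cdots t_i)].$$
These modules are reflexive. By (K), the inclusion $\widetilde{\mathfrak L}_{i-1}\subset\widetilde{\mathfrak L}_i$ has determinant $t_i^{|\mu_{j,i}|}$ up to a unit, and its cokernel is killed by $t_i^{h_{j,i}}$. Reducing modulo $\varpi$ gives (1).

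For (2), lift $\mathbf m$ and write $n=n_j$, $t=t_1$. Then $\varphi^n(\mathbf m)$ is a basis of $\widetilde{\mathfrak L}_0$. Let $\widehat P$ be the $\kappa_1$-part of $Y_n(u)Y_n(\pi)^{-1}$. Since $\varphi$ is bijective on $\mathbf D$, the tuple $\varphi^n(\mathbf m)\widehat P$ is a basis of $\mathbf D_{\kappa_1}$.

The group $\mathrm{GL}_d(\mathcal O)$ is transitive on flags of a given type in $L^d$. So, for some $g\in\mathrm{GL}_d(\mathcal O)$, the completion of $\widetilde{\mathfrak M}_j[1/p]$ at $t$ has basis $\varphi^n(\mathbf m)\widehat Pg\,t^{-\mu_{j,1}}$.

Since $h_{j,1}\le q_j$, we may replace $\widehat P$ here by its truncation $P$ modulo $t^{q_j}$. By Lemma 3.1, $P\in1+\varpi M_d(\mathcal O[u])$. Hence $\varphi^n(\mathbf m)Pg\,t^{-\mu_{j,1}}$ is a basis of $\widetilde{\mathfrak L}_1$ at every prime of height one, and so is a basis. Reduce modulo $\varpi$. ∎

For restricted $\mu$, let $\mathcal Z$ be the stack over $\mathbb F$ of such data. It classifies Breuil–Kisin modules with $\varphi^*\mathfrak M_{j+1}=\mathfrak M_j$ for inactive $j$, together with the following for each active $j$:

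- a filtration of type $\mu_{j,1}$ on $\mathfrak M_{j+n_j}/u$;
- a chain as in (1), with quotients locally free over the base, in which $\mathfrak L_1$ is spanned by $\mathfrak L_0$ and the $u^{-a}\varphi^{n_j}(\operatorname{Fil}^a)$ for $1\le a\le h_{j,1}$.

The last condition is independent of the choice of lifts, since $h_{j,1}\le q_j$. These are closed conditions on flag bundles over a stack of Breuil–Kisin modules. So $\mathcal Z\to\mathcal R$ is representable and proper by (E3).

For a point of $\mathcal Z(\mathbb F)$, we can choose bases in which $\varphi^{n_j}:\mathfrak M_{j+n_j}\to\mathfrak M_j$ has matrix
$$C_j=g_{j,e}u^{\mu_{j,e}}\cdots g_{j,1}u^{\mu_{j,1}},\qquad g_{j,i}\in\mathrm{GL}_d(\mathbb F[[u]]).\tag{3.1}$$
Conversely, every tuple $g=(g_{j,i})$ defines a point $z(g)$.

## 4. Galois actions

The following lemma is well known; compare [GLS].

**Lemma 4.1.** *The lattice $\mathfrak M(T)$ is admissible.*

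*Proof.* The ring $W(\mathcal O^\flat)/[u]([\epsilon^{1/p}]-1)$, with the ideal $(E)$, is a bounded prism. The structure map $\mathfrak S\to W(\mathcal O^\flat)$ and its composite with $\sigma$ agree in this quotient. Apply (P), and note that $v(u(\epsilon^{1/p}-1))=b$. ∎

Put $\ell_\sigma=(\sigma u-u)/u^e$. Then $v(\ell_\sigma)\ge b$, with equality exactly when $\xi(\sigma)$ is a unit.

**Lemma 4.2.** *For admissible $\mathfrak M$, there is a unique $\Theta=(\Theta_j)\in\operatorname{End}_{k\otimes\mathbb F}(\mathfrak M/u)$ such that $v(U_\sigma-1-\ell_\sigma\Theta)>b$ for all $\sigma$.*

*Proof.* Let $I$ be the quotient of $u^b\mathcal O^\flat$ by the elements of valuation $>b$. It is a line over $\bar k$. Both $\ell$ and the coordinates of $U-1$ are continuous cocycles in $I$ that vanish on $G_\infty$. It suffices to show that every such cocycle $z$ lies in $k\ell$.

Put $F=K^{\rm ur}(\zeta_p)$ and $F_n=F(\pi^{1/p^n})$. The group $G_F$ acts trivially on $I$, and $F_n/F$ is totally ramified of degree $p^n$.

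Suppose that $a\in F^\times$ becomes a $p$-th power in $F_{n+1}$, where $n\ge1$. By Kummer theory, $a=(\pi^{1/p^n})^iy^p$ with $y\in F_n$. Comparing valuations gives $p\mid i$, so $a$ is already a $p$-th power in $F_n$. Hence the classes in $F^\times/F^{\times p}$ that die in $\bigcup F_n$ are the powers of $\pi$.

It follows that $z=\theta\ell$ on $G_F$ for some $\theta\in\bar k$. Both sides are right $G_\infty$-invariant and $G_K=G_FG_\infty$, so $z=\theta\ell$ everywhere. Finally, $z(g\sigma)=gz(\sigma)$ for $g\in G_\infty$, and likewise for $\ell$. This gives $\theta\in k$. ∎

**Lemma 4.3.** *Fix a point of $\mathcal Z(\mathbb F)$, and consider the extensions of its $G_\infty$-representation to $G_K$ for which $\mathfrak M$ is admissible. If $\mu$ is not critical, there is at most one. If $\mu$ is critical, each is determined by $\Theta$.*

*Proof.* This is the contraction argument of [Ba2]. The difference $\Delta=U_\sigma-U'_\sigma$ of two such actions satisfies
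$$\Delta_j=C_j\,\varphi^{n_j}(\Delta_{j+n_j})\,\sigma(C_j)^{-1}.$$
Put $x_j=v(\Delta_j)-b\ge0$. For active $j$ we get
$$x_j\ge q_jx_{j+n_j}+\Big((q_j-1)b-\sum_ih_{j,i}\Big).$$
Now $(q_j-1)b\ge q_j+e-1\ge\sum_ih_{j,i}$. Equality holds throughout for all active $j$ exactly when $\mu$ is critical. Going round the cycle of active indices, we see that $\Delta\ne0$ forces $\mu$ to be critical and all $x_j=0$. In that case $\Theta\ne\Theta'$. ∎

Now let $\mu$ be critical. Order the pairs $(j,i)$ cyclically by
$$\dots,(j+1,e),(j,1),\dots,(j,e),\dots$$
and index them by $a\in\mathbb Z/ef$. Let $P_a$ and $P_a'$ be the diagonal projectors onto the lowest and the highest weight of $\mu_a$. Let $\gamma$ be the residue of $(\epsilon-1)^{p-1}/u^{ep}$. It is $G_K$-invariant, so it lies in $k^\times$. Put
$$(\gamma_a,\theta_a)=\begin{cases}(\tau_j(\gamma),\,-\mu_a\bmod p)&\text{if }a=(j,1),\\(1,0)&\text{otherwise.}\end{cases}$$
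If $\mu$ is Steinberg, all $\theta_a$ vanish. Otherwise some $\theta_a$ is not scalar.

**Lemma 4.4.** *For an admissible action on $z(g)$, there are $c_a\in M_d(\mathbb F)$ with $c_{(j,e)}=\Theta_j$ and*
$$c_a=\bar g_a\,(\gamma_aP_ac_{a-1}P'_a+\theta_a)\,\bar g_a^{-1},\qquad\text{where }\bar g_a=g_a\bmod u.\tag{4.1}$$

*Proof.* Fix $j$, and fix $\sigma$ with $\xi(\sigma)$ a unit. Put $\delta=\sigma(u)/u-1$, so that $\ell_\sigma=u^{1-e}\delta$. Let $U^{(i)}$ be the matrix of $\sigma$ in the basis of $\mathfrak L_i$ given by (3.1). Dots will denote terms of positive valuation. We have
$$U^{(0)}=\varphi(U_{\sigma,j+1})=1+u^p\delta\,(\tau_j(\gamma)\Theta_{j+1}+\cdots).$$
For $a=(j,i)$ we have
$$U^{(i)}=g_au^{\mu_a}\,U^{(i-1)}\,u^{-\mu_a}(1+\delta)^{-\mu_a}\sigma(g_a)^{-1}.$$

Here $\sigma(g_a)\equiv g_a$ modulo $u\delta$. For integral $N$, we have $u^{\mu_a}Nu^{-\mu_a}=u^{-h_a}(P_aNP'_a+\cdots)$. Induction gives $U^{(i)}=1+u^{1-i}\delta(c_a+\cdots)$ for $i\ge1$, with $c_a$ as in (4.1). The factor $(1+\delta)^{-\mu_a}$ affects the leading term only when $i=1$. Taking $i=e$ gives $c_{(j,e)}=\Theta_j$. ∎

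We also record a standard bound. Suppose that $u^H\mathfrak M\subset\varphi^*\mathfrak M\subset\mathfrak M$. Write a basis of $\mathfrak M$ as $\mathbf vX$, where $\mathbf v$ is a basis of $V$. Then $\varphi(X)=XC$, where $C$ is the Frobenius matrix. Taking valuations in this equation and its inverse gives
$$v(X)\ge0,\qquad v(X^{-1})\ge-\frac H{p-1}.\tag{4.2}$$

## 5. The upper bound in Theorem A

Let $\mathcal W\subset\mathcal Z\times_{\mathcal R}\mathcal X^\mu$ be the locus where $\mathfrak M$ is admissible. It is closed: locally on $\operatorname{Spec}A$, the condition is the vanishing of elements of the free $A$-module $(\mathbb C_p^\flat/u^b\mathcal O^\flat)\otimes A$. Thus $\mathcal W\to\mathcal X^\mu$ is representable and proper. It is surjective by (E1), Proposition 3.2 and Lemma 4.1.

**Lemma 5.1.** *For any function $N$ on the isomorphism classes of $\mathcal Z(\mathbb F)$,*
$$\sum_z\frac{N(z)}{|\operatorname{Aut}z|}=(1+o(1))\,Q^D\int N(z(g))\,dg,$$
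*where $dg$ is Haar probability measure.*

*Proof.* Let $\Omega$ be the finite set of filtrations and chains, as in the definition of $\mathcal Z$, starting from a standard lattice for each active $j$. Each step is the choice of a point of a flag variety, so $|\Omega|=(1+o(1))Q^D$.

Let $\widetilde\Omega$ be the set of such data together with a basis of each last lattice. It is a torsor over $\Omega$ under $\mathcal G=\prod_{j\text{ active}}\mathrm{GL}_d(\mathbb F[[u]])$, acting by left multiplication on the Frobenius matrices $C_j$. The groupoid $\mathcal Z(\mathbb F)$ is the quotient of $\widetilde\Omega$ by a second action of $\mathcal G$, namely change of basis:
$$C_j\mapsto k_jC_j\varphi^{n_j}(k_{j+n_j})^{-1}.$$

Under this second action, a deep enough principal congruence subgroup $\mathcal G'$ acts trivially on $\Omega$. Moreover, the map $k\mapsto(k_jC_j\varphi^{n_j}(k_{j+n_j})^{-1}C_j^{-1})_j$ is a bijection of $\mathcal G'$, by $u$-adic successive approximation as in [PR, Proposition 2.2]. So both actions of $\mathcal G'$ are free, and they have the same orbits.

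Hence $\mathcal Z(\mathbb F)$ is the quotient by $\mathcal G/\mathcal G'$ of a set with $|\Omega|\,|\mathcal G/\mathcal G'|$ elements. The sum in the lemma is therefore $|\Omega|$ times the average of $N$ over $\widetilde\Omega$.

A uniformly random point of $\widetilde\Omega$ is obtained from (3.1) by taking independent Haar-random $g_{j,i}$ and multiplying on the right by a random element of $\mathrm{GL}_d(\mathbb F)$. A constant change of basis removes this last factor and preserves the distribution of the $g_{j,i}$. ∎

**Lemma 5.2.** *Let $\mu$ be critical, and let $N(\bar g)$ be the number of solutions $(c_a)$ of (4.1). As $Q\to\infty$, its average over $\mathrm{GL}_d(\mathbb F)^{ef}$ tends to $1+r_\mu$ if $\mu$ is Steinberg, and to $1$ otherwise.*

*Proof.* Let $\psi$ be a nontrivial additive character of $\mathbb F$. Detect the $a$-th equation by averaging
$$\psi\big(\operatorname{tr}y_a(\bar g_a^{-1}c_a\bar g_a-\gamma_aP_ac_{a-1}P_a'-\theta_a)\big)$$
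over $y_a\in M_d(\mathbb F)$. Summing over the $c_a$ gives $N(\bar g)=\sum_y\psi(-\sum_a\operatorname{tr}y_a\theta_a)$, where $y$ runs over the solutions of
$$\bar g_ay_a\bar g_a^{-1}=\gamma_{a+1}P'_{a+1}y_{a+1}P_{a+1}\qquad(a\in\mathbb Z/ef).$$

These equations give $\operatorname{rk}y_a\le\operatorname{rk}y_{a+1}$ all round the cycle. So all $y_a$ and all $P'_ay_aP_a$ have the same rank $r$. Since $P_aP'_a=0$, they also have square zero.

Let $O_r$ be the conjugacy class of square-zero matrices of rank $r$. It is irreducible, and $\mathrm{GL}_d(\mathbb F)$ is transitive on $O_r(\mathbb F)$. Let $O_{r,a}\subset O_r$ be the open subset where $P'_ayP_a$ has rank $r$. It is nonempty exactly when $r\le\min(\operatorname{rk}P_a,\operatorname{rk}P'_a)$.

For fixed $y\in\prod_aO_{r,a}(\mathbb F)$, the equations are independent events in $\bar g$, each of probability $1/|O_r(\mathbb F)|$. So the average of $N$ is
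$$\sum_r\prod_a\Big(\frac1{|O_r(\mathbb F)|}\sum_{y\in O_{r,a}(\mathbb F)}\psi(-\operatorname{tr}y\theta_a)\Big).$$
The term $r=0$ equals $1$, and every factor has absolute value at most $1$. If all $\theta_a$ vanish, the $r$-th term tends to $1$ for $r\le r_\mu$ and is zero otherwise.

Suppose instead that $\theta_a$ is not scalar, and let $r\ge1$. The form $\operatorname{tr}y\theta_a$ does not vanish identically on $O_r$, because $O_1\subset\overline{O_r}$ spans the traceless matrices. So its zeros make up a proportion $o(1)$ of $O_r(\mathbb F)$. The set $O_{r,a}$ is stable under scaling, and each $\mathbb F^\times$-orbit on which the form is nonzero contributes $-1$. Hence this factor tends to $0$. ∎

Put $N_\mu=1+r_\mu$ for Steinberg $\mu$, and $N_\mu=1$ otherwise. The fibres of $\mathcal W(\mathbb F)\to\mathcal Z(\mathbb F)$ are sets of admissible actions. Lemmas 4.3, 4.4, 5.1 and 5.2 therefore give
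$$\#\mathcal W(\mathbb F)\le(N_\mu+o(1))Q^D.$$
By (L), $\mathcal W$ has at most $N_\mu$ components of dimension at least $D$. Every component of $\mathcal X^\mu$ has dimension $D$, so it is the image of one of them. Thus $\mathcal X^\mu$ has at most $N_\mu$ components. This proves Theorem A when $\mu$ is not Steinberg.

## 6. The lower bound in the Steinberg case

Let $\mu$ be Steinberg. We distinguish $1+r_\mu$ components by the generic rank of $\Theta_0$.

**Step 1: two semicontinuous functions.** At a point of $\mathcal W$, let $C$ be the matrix of $\varphi^f$ on $\mathfrak M_0$. Put $H'=(p^f-1)b$ and $\gamma'=\prod_a\gamma_a$. Define endomorphisms of $\mathfrak M_0/u$ by
$$A=C\bmod u,\qquad B=\gamma'u^{H'}C^{-1}\bmod u.$$
By (4.1), $\Theta_0=A\Theta_0B$ and $\Theta_0^2=0$.

Let $s$ be the number of pairs, counted with multiplicity, consisting of an eigenvalue of $A$ and an eigenvalue of $B$ with product $1$. The relation $\Theta_0=A\Theta_0B$ shows that $A$ is an automorphism of $\operatorname{im}\Theta_0$, and that $\Theta_0$ intertwines $B$ with the inverse of this automorphism. Hence $\operatorname{rk}\Theta_0\le s$.

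The function $s$ is upper semicontinuous on $\mathcal W$, being the multiplicity of the eigenvalue $1$ of $A\otimes B$. The function $\operatorname{rk}\Theta_0$ is lower semicontinuous, because $\Theta$ is the reduction of $(U_\sigma-1)/\ell_\sigma$ for a fixed $\sigma$.

**Step 2: the rank of $\Theta_0$ depends only on $V$.** Let $\mathfrak M,\mathfrak M'$ come from two points of $\mathcal W$ above $V$. Put $\mathfrak N=\mathfrak M_0\cap\mathfrak M'_0$ and $\mathfrak P=\mathfrak M_0+\mathfrak M'_0$. Consider
$$\mathfrak N/u\longrightarrow\mathfrak M_0/u\xrightarrow{\ \Theta_0\ }\mathfrak M_0/u\longrightarrow\mathfrak P/u.$$
The composite is the reduction of $(\sigma-1)/\ell_\sigma$, so it is symmetric in $\mathfrak M$ and $\mathfrak M'$. It suffices to show that it has the same rank as $\Theta_0$.

For large $n$ we have $\varphi^{fn}(u\mathfrak P)\subset u\mathfrak M_0$. So $A^n$ kills the kernel of the last arrow, and that arrow is injective on $\operatorname{im}A^n$.

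Apply the same argument to the operator $\gamma'u^{H'}\varphi^f$ on the dual lattices $\mathfrak M_0^\vee\subset\mathfrak N^\vee=\mathfrak M_0^\vee+\mathfrak M_0'^\vee$. It shows that the image of the first arrow contains $\operatorname{im}B^n$. Since $\Theta_0=A^n\Theta_0B^n$, the two ranks agree.

**Step 3: a two-dimensional example.** Let $\chi_\pi$ be the Lubin–Tate character of $\pi$. Let $\eta$ be the product of the characters $(\kappa\circ\chi_\pi)^{p-1}$ over the embeddings $\kappa$ of width $p$. Then $\eta\equiv1\pmod\varpi$.

The element $\pi$ is a norm from every finite layer of the extension cut out by $\eta$. By compactness, its Kummer class lifts to the Iwasawa cohomology of $\mathbb Z_p(1)$ over that extension. Specialising at $\eta$ gives a class in $H^1(G_K,\mathcal O(\chi_{\rm cyc}\eta))$ lifting $\xi\bmod p$.

Let $T_2$ be the corresponding extension of $(\chi_{\rm cyc}\eta)^{-1}$ by the trivial character. It is crystalline, because $H^1_f$ and $H^1$ of $L(\chi_{\rm cyc}\eta)$ both have dimension $ef$. Its weights at $\kappa$ are the two values of $\mu_\kappa$.

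We claim that $\Theta_0\neq0$ on $\mathfrak M(T_2)$. Choose a basis of $T_2/\varpi$ with
$$\sigma v_1=v_1,\qquad\sigma v_2=\omega(\sigma)^{-1}(v_2+\xi(\sigma)v_1).$$
Apply (4.2) with $H=p+e-1=(p-1)b$. All elements of $\mathfrak M(T_2)_0$ have integral coordinates, and some element $m=xv_1+yv_2$ has $v(y)\le b$. The coordinate $x$ is $G_\infty$-invariant, so it lies in $\mathbb F[[u]]$.

If $\xi(\sigma)$ is a unit, the $v_1$-coordinate of $\sigma m-m$ therefore has valuation $v(y)\le b$. But $\Theta_0=0$ would force it to have valuation $>b$. This proves the claim.

**Step 4: conclusion.** For $0\le r\le r_\mu$, take a lattice of type $\mu$ that is a direct sum of $r$ unramified twists of $T_2$ and $d-2r$ crystalline characters. Let $V_r$ be its reduction. By Steps 2 and 3 and the relation $\Theta_0^2=0$, every point of $\mathcal W$ above $V_r$ has $\operatorname{rk}\Theta_0=r$.

At such a point, choose a basis adapted to a stable full flag of $V_r$. Then $C$ is triangular, and its diagonal entries have leading terms $\lambda_iu^{\nu_i}$. Each $\lambda_i$ depends only on the $i$-th character of the flag, and unramified twisting scales it arbitrarily. We have $A_{ii}=\lambda_i$ if $\nu_i=0$, and $B_{ii}=\gamma'/\lambda_i$ if $\nu_i=H'$. The other diagonal entries of $A$ and $B$ vanish, so $A_{ii}B_{ii}=0$.

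Choose the unramified twists of the summands in general position. Then $A_{ii}B_{ll}=1$ forces $i$ and $l$ to be the two constituents of one two-dimensional summand. Each such summand contributes at most one pair. So $s\le r$ at every point above $V_r$.

Let $\mathcal Y_r$ be a component of $\mathcal X^\mu$ containing $V_r$. By properness, it is the image of a component of $\mathcal W$, and that component has a point above $V_r$. On a dense open subset of it, Step 1 gives
$$r\le\operatorname{rk}\Theta_0\le s\le r.$$
So the invariant of Step 2 is generically $r$ on $\mathcal Y_r$. The components $\mathcal Y_0,\dots,\mathcal Y_{r_\mu}$ are therefore distinct. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Now let $\mu$ be as in Theorem B. Then $d\le p+1$ and $D=ef\binom d2$. By Proposition 3.2, the bound (4.2) applies with
$$H=p+(e-1)(d-1).$$
We have $H/(p-1)\le w$, with equality only if $d=p+1$.

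### 7.1. Generic extension classes

Let $\chi$ be a character of $G_K$ over $\mathbb F$. The line $M(\chi)_j$ has a basis on which $\varphi^f$ acts by a monomial. Such a basis has the form $au^r$, where $r\in\frac1{p^f-1}\mathbb Z$ and $a$ generates $(\bar k\otimes\chi)_j$. Put $\Lambda_j=r+\mathbb Z$. This class determines $\chi$ on inertia, and $p\Lambda_{j+1}\subset\Lambda_j$.

An element $\sigma$ of wild inertia multiplies $au^{r'}$ by $\epsilon^{\xi(\sigma)r'}$, for $r'\in\Lambda_j$. Also, $G_K$ is the product of wild inertia and $G_\infty$. Hence, for $0\neq z\in M(\chi)_j$,
$$\min_\sigma v(\sigma z-z)\ge v(z)+w,\quad\text{with equality if }v(z)\in\mathbb Z_p^\times.\tag{7.1}$$

If $\chi\ne\omega$, let $\beta_j$ be the element of $w+\Lambda_j$ lying in $(0,1]$. If $\chi=\omega$, put $\beta_j=0$.

A *$j$-pair* consists of a cocycle $c:G_K\to\chi$ and an element $y\in(k((u))^{\rm sep}\otimes\chi)_j$ such that $v(y)>\beta_j-w$ and
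$$\partial(\sigma):=c(\sigma)+\sigma y-y\in(\mathbb C_p^\flat\otimes\chi)_j$$
vanishes on $G_\infty$. Let $\mathcal B_j(\chi)\subset H^1(G_K,\chi)$ be the subspace of classes of $j$-pairs with $v(\partial(\sigma))>\beta_j$ for all $\sigma$. Membership in $\mathcal B_j(\chi)$ is unaffected by enlarging $\mathbb F$, as one sees by applying a linear retraction.

**Lemma 7.1.** *The subspace $\mathcal B_j(\chi)$ is proper.*

*Proof.* It suffices to find a $j$-pair with $\min_\sigma v(\partial(\sigma))=\beta_j$. Indeed, take any other $j$-pair with the same class. After adjusting it by an element of $\chi$, it has the same cocycle, and its $y$ differs by some $z\in M(\chi)_j$ with $v(z)>\beta_j-w$. By (7.1), this changes $\partial$ only in valuation $>\beta_j$.

For $\chi=\omega$, take $c=\xi\bmod p$ and $y=0$.

Otherwise $(p^f-1)\beta_j$ is an integer in $[1,p^f-1]$. So $\beta_j=p^n\beta'$, where $0\le n<f$ and $\beta'\in\frac1{p^f-1}\mathbb Z$ is a $p$-adic unit. Multiplication by $p$ is an automorphism of $\frac1{p^f-1}\mathbb Z/\mathbb Z$ that fixes $w$. Hence there is $z\in M(\chi)_{j+n}$ with $v(z)=\beta'-w$. This number is a $p$-adic unit, since $w\in p\mathbb Z_p$. By (7.1), $\min_\sigma v(\sigma z-z)=\beta'>0$.

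Solve $\varphi(y)-y=z$ in $k((u))^{\rm sep}\otimes\chi$. Then $v(y)=v(z)/p>-w/p\ge\beta_j-w$. Put
$$\partial(\sigma)=-\sum_{i\ge0}\varphi^i(\sigma z-z),\qquad c(\sigma)=\partial(\sigma)-(\sigma y-y).$$
The cocycle $c$ is fixed by $\varphi$, so it takes values in $\chi$. The $j$-part of $\partial$ has leading term $i=n$, so its least valuation is $p^n\beta'=\beta_j$. Thus $(c,y_j)$ is the required pair. ∎

Call $V$ *uniserial* if it has a unique stable full flag. Write $\chi_1,\dots,\chi_d$ for its characters, with $\chi_1$ the subrepresentation. Call $V$ *generic* if moreover, for all $i$ and $j$, the class of its subquotient extension of $\chi_{i+1}$ by $\chi_i$ lies outside $\mathcal B_j(\chi_i/\chi_{i+1})$.

### 7.2. The lattice of a generic representation

Let $T$ be a crystalline lattice of type $\mu$ with generic reduction $V$, and put $\mathfrak M=\mathfrak M(T)$. Choose bases of $V$ and $\mathfrak M$ adapted to the flag. Then the matrices $C$, $U_\sigma$ and $X$ of §4 are upper triangular.

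Let $\nu_{i,j}$ and $a_{i,j}$ be the valuations of the $i$-th diagonal entries of $C_j$ and $X_j$. The equation $\varphi(X)=XC$ gives
$$p\,a_{i,j+1}=a_{i,j}+\nu_{i,j}.\tag{7.2}$$
Write $\mu_\kappa(1)<\dots<\mu_\kappa(d)$ for the weights at $\kappa$.

**Proposition 7.2.** *We have $\chi_i/\chi_{i+1}\ne\omega$ for all $i$, and $\nu_{i,j}=\sum_{\kappa\mid\tau_j}\mu_\kappa(i)$. In particular, by (7.2), $\mu$ determines each $\chi_i$ on inertia.*

*Proof.* **Step 1: two-dimensional subquotients.** Fix $i<d$ and $j$. Put $\chi=\chi_i/\chi_{i+1}$, $\beta=\beta_j$ and $\alpha=\alpha_{i,j}=a_{i+1,j}-a_{i,j}$. The corresponding $2\times2$ blocks of $X_j$ and $X_j^{-1}$ have the form
$$\begin{pmatrix}x_1&x_2y\\0&x_2\end{pmatrix},\qquad\begin{pmatrix}1/x_1&-y/x_1\\0&1/x_2\end{pmatrix}.$$
By §7.1, $x_1$ and $x_2$ are units times powers of $u$, and $-\alpha\in\Lambda_j$. Adding the two off-diagonal bounds from (4.2) gives $2v(y)\ge-\alpha-H/(p-1)$.

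Let $c$ be the extension cocycle, regard $y$ as having coefficients in $\chi$, and form $\partial$ as above. Direct calculation gives
$$(U_{\sigma,j})_{i,i+1}=(U_{\sigma,j})_{i+1,i+1}\cdot\partial(\sigma)\,x_2/x_1.$$
So $\partial$ vanishes on $G_\infty$, and $v(\partial(\sigma))\ge b-\alpha$. This inequality is strict if $(\Theta_j)_{i,i+1}=0$.

Suppose that $b-\alpha\ge\beta$. Since $e-1\ge1\ge\beta$, we get
$$2v(y)\ge\beta-b-w=\beta+(e-1)-2w\ge2(\beta-w).\tag{7.3}$$
The first inequality is strict if $b-\alpha>\beta$ or if $d\le p$. In particular, $b-\alpha>\beta$ would put the class of $c$ in $\mathcal B_j(\chi)$. Genericity therefore gives
$$\alpha_{i,j}\ge b-\beta\ge\frac e{p-1}.$$

On the other hand, (4.2) gives $0\le a_{i,j}\le H/(p-1)$. Hence
$$\sum_{i<d}\alpha_{i,j}\le\frac H{p-1}=\frac{e(d-1)+(p+1-d)}{p-1}.$$
Since $d\ge3$, we obtain
$$\frac e{p-1}\le\alpha_{i,j}\le\frac{e+p+1-d}{p-1}<b.\tag{7.4}$$
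Thus $0<b-\alpha\le\beta\le1$, and so $\chi\ne\omega$. Both $b-\alpha$ and $\beta$ lie in $w+\Lambda_j$, so they are equal.

If $d=p+1$, these bounds force $a_{i,j}=e(i-1)/(p-1)$. Then $\nu_{i,j}=e(i-1)$, as required.

Assume from now on that $d\le p$. Then (7.3) is strict, so genericity gives
$$(\Theta_j)_{i,i+1}\ne0\quad\text{for all }i<d\text{ and all }j.\tag{7.5}$$

**Step 2: the embeddings with consecutive weights.** Fix $j$, take the chain of Proposition 3.2, and put $\mathfrak L=u^{-(e-1)(d-1)}\mathfrak L_1$. Then $\mathfrak M_j\subset\mathfrak L$, with colength $(e-1)\binom d2$.

On the basis $\varphi(\mathbf m)$ of $\mathfrak L_0$, the matrix of $\sigma$ is $1$ modulo $u^{pb}=u^{p+w}$. By Proposition 3.2(2) and $h_{j,1}\le p$, its matrix on a basis of $\mathfrak L_1$ is $1$ modulo $u^w$. Consequently
$$(\sigma-1)(u^n\mathfrak L)\subset u^{n+w}\mathfrak L^\flat\qquad(n\in\mathbb Z).$$

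Let $m_1,\dots,m_d$ be the adapted basis of $\mathfrak M_j$. We claim that $m_1,\dots,m_i\in u^{(e-1)(d-i)}\mathfrak L$ for every $i$. This holds for $i=d$.

Suppose that $m_1,\dots,m_i\in u^n\mathfrak L$. Fix $\sigma$ with $v(\ell_\sigma)=b$, and write $U=U_{\sigma,j}$. By (7.5), the elements
$$\ell_\sigma^{-1}(\sigma m_l-U_{ll}m_l),\qquad2\le l\le i,$$
have the same $\mathcal O^\flat\otimes\mathbb F$-span as $m_1,\dots,m_{i-1}$. By (7.1), $v(U_{ll}-1)\ge w$. So these elements lie in $u^{n+w-b}\mathfrak L^\flat=u^{n+e-1}\mathfrak L^\flat$. The claim follows by descending induction.

On the $i$-th graded piece of the flag, $\mathfrak M_j$ therefore has colength at least $(e-1)(d-i)$ in $\mathfrak L$. These lower bounds add up to the total colength, so they are equalities. Equivalently, $\mathfrak L_1$ has colength $(e-1)(i-1)$ in $\mathfrak M_j$ on the $i$-th piece.

**Step 3: the remaining embedding.** Apply the Bruhat decomposition to the constant matrix $g$ of Proposition 3.2(2). It shows that the colengths $r_1,\dots,r_d$ of $\mathfrak L_0\subset\mathfrak L_1$ on the graded pieces are a permutation of $\mu_{j,1}$. By Step 2, $\nu_{i,j}=r_i+(e-1)(i-1)$. By (7.2) and (7.4),
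$$\nu_{i+1,j}-\nu_{i,j}=p\,\alpha_{i,j+1}-\alpha_{i,j}>w-b=e-1.$$
So the $r_i$ are increasing, which proves the formula for $\nu_{i,j}$. ∎

### 7.3. Irreducibility

Fix a uniserial $V'$ and a character $\chi$. By the Euler characteristic formula and Tate duality, the uniserial extensions of $\chi$ by $V'$ have mass at most
$$\frac{|\operatorname{Ext}^1(\chi,V')|}{|\operatorname{Hom}(\chi,V')|\,(Q-1)\,|\operatorname{Aut}V'|}=\frac{Q^{\,ef\dim V'+h}}{(Q-1)\,|\operatorname{Aut}V'|},\tag{7.6}$$
where $h=\dim\operatorname{Hom}(V',\chi\omega)$. Here $h=1$ if $\chi\omega$ is the last character of $V'$, and $h=0$ otherwise.

There are $O(Q)$ characters $\chi$. So adjoining a quotient character multiplies the total mass by $O(Q^{ef\dim V'})$. By duality, the same holds for adjoining a subcharacter.

By Lemma 7.1, the nonsplit two-dimensional extensions whose class lies in some $\mathcal B_j$ have mass $O(Q^{ef-1})$. Building outwards from such a subquotient, we find that the non-generic uniserial representations of dimension $d$ have mass $O(Q^{D-1})$. The non-uniserial points of $\mathcal X^\mu(\mathbb F)$ also have mass $O(Q^{D-1})$. This follows from (E2) and (L), since a unique flag over $\overline{\mathbb F}_p$ descends to $\mathbb F$.

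For generic points of $\mathcal X^\mu(\mathbb F)$, Proposition 7.2 leaves at most $Q-1$ choices for each $\chi_i$. It also gives $h=0$ at every stage of (7.6). Their mass is therefore at most $\prod_{i<d}Q^{efi}=Q^D$. Hence
$$\#\mathcal X^\mu(\mathbb F)\le Q^D+O(Q^{D-1}).$$
By (E1) and (L), $\mathcal X^\mu$ is irreducible.

### 7.4. Generic reducedness

In the last count, the points with $\chi_i/\chi_l\in\{1,\omega\}$ for some $i<l$ have mass $O(Q^{D-1})$. So we may choose a generic point $V$ of $\mathcal X^\mu$ with no such ratio. Let $T$ be any crystalline lift of $V$ of type $\mu$.

Fix $i$, and put $s_\kappa=\mu_\kappa(1)+\dots+\mu_\kappa(i)$. By (K), the $j$-th Frobenius matrix of $\bigwedge^i\widetilde{\mathfrak M}$ is divisible by $\prod_{\kappa\mid\tau_j}(u-\kappa(\pi))^{s_\kappa}$. By Proposition 7.2, the quotient is triangular modulo $\varpi$, and its first diagonal entry is a unit. Setting $u=0$, we see that the least $\pi$-adic valuation of an eigenvalue of $\varphi^f$ on $\bigwedge^i\mathbf D$ is $\sum_\kappa s_\kappa$.

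Thus the Newton and Hodge polygons of $\mathbf D$ coincide, and the slopes are distinct. By weak admissibility, the slope filtration gives a stable full flag in $T$. Its $i$-th character is crystalline with weights $(\mu_\kappa(i))_\kappa$, so its restriction to inertia depends only on $\mu$.

Consider all lifts of $V$ having a stable flag with these inertial characters. Since the $\chi_i$ are distinct, they are parametrised by a quotient $R^\triangle$ of the universal lifting ring. The ring $R_V^\mu$ is reduced and $\mathcal O$-flat, and all its $\overline{\mathbb Z}_p$-points factor through $R^\triangle$. Hence $R_V^\mu$ is a quotient of $R^\triangle$.

Count first-order deformations of the flag, of the diagonal characters, and of the entries above the diagonal. The tangent space of $R^\triangle/\varpi$ has dimension at most
$$\binom d2+d+\sum_{i<l}\dim Z^1(G_K,\chi_i/\chi_l)=\binom d2+d+\binom d2(ef+1)=d^2+D.$$
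Since $\dim R_V^\mu=1+d^2+D$, the ring $R_V^\mu$ is a power series ring over $\mathcal O$. The irreducible stack $\mathcal X^\mu$ is therefore smooth at $V$, and hence generically reduced. ∎
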